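\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\FF{{\mathbb F}}
\newcommand\Hh{{\mathtt H}}
\newcommand\C{{\mathcal C}}
\newcommand\AH{\operatorname{AH}}

\title{Irreducibility of almost all Yablonskii--Vorob'ev polynomials, and of Wronskians of Hermite polynomials fixed by an involution of sets of positive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wronskians of Hermite polynomials are indexed by finite sets $F$ of positive integers, and they have a symmetry under an involution $I$ of these sets. We study the arithmetic of two sequences of Wronskians indexed by fixed points of $I$. The sets $\{1,3,\dots,2n-1\}$, with Gould--Hopper polynomials as entries, give the Yablonskii--Vorob'ev polynomials of the second Painlev\'e equation. Kametaka conjectured in 1985 that these are irreducible over $\QQ$, apart from a trivial factor $x$. We prove the conjecture for all $n\le X$ with at most $O(X/(\log X)^{1/50})$ exceptions. We prove the same for the Wronskian of the Hermite polynomials $H_n,\dots,H_{2n-1}$. The main tool is a self-similarity of the $p$-adic Newton polygons of these determinants.
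\end{abstract}

\section{Introduction}
Wronskians of Hermite polynomials go back to Karlin and Szeg\H o \cite{KS}. They are the denominators in the theory of exceptional Hermite polynomials, and they produce the rational solutions of the fourth Painlev\'e equation \cite{NY}. For a set $F=\{f_1<\dots<f_k\}$ of positive integers, put
\[
\Hh_{F,x}=\frac{\det\big(H_{f_i}^{(j-1)}(x)\big)_{i,j=1}^k}{2^{\binom k2}\prod_{f\in F}f!},\qquad
I(F)=\{0,\dots,\max F\}\setminus\{\max F-f:f\in F\}.
\]
Curbera and Dur\'an \cite[Theorem 1.2]{CD} proved that
\begin{equation}\label{inv}
\Hh_{F,x}=i^{w_F}\Hh_{I(F),-ix},\qquad w_F=\sum_{f\in F}f-\binom k2 .
\end{equation}

Much work has been devoted to the zeros of these determinants, and especially to their simplicity (see \cite{FHV,Du,WZ} and the references there). A stronger question is whether the nonzero zeros are all conjugate over $\QQ$. Schur \cite{Sc} settled this question for one Hermite polynomial. Grosu and Grosu \cite{GG} obtained irreducibility for some Wronskians of order two. The difficulty changes when the order grows with the entries. In the examples below the degree is quadratic in $n$, while the primes in the extreme coefficients are smaller than $2n$. No single prime of the kind used by Schur can then account for more than a small part of the degree.

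In this paper we prove irreducibility for almost all members of two such sequences. They are indexed by the sets $\{1,3,\dots,2n-1\}$ and $\{n,n+1,\dots,2n-1\}$, both of which are fixed by $I$.

We start with the best known case. The Yablonskii--Vorob'ev polynomials are defined by $Q_0=1$, $Q_1=x$ and
\[
Q_{n+1}Q_{n-1}=xQ_n^2-4\big(Q_nQ_n''-(Q_n')^2\big).
\]
The function $w=(\log (Q_{n-1}/Q_n))'$ is the rational solution of the second Painlev\'e equation $w''=2w^3+xw+n$. The polynomial $Q_n$ has degree $n(n+1)/2$, and it is divisible by $x$ exactly when $n\equiv1\pmod 3$. Kajiwara and Ohta \cite{KaO} showed that $Q_n$ is a constant multiple of the Wronskian of $g_1,g_3,\dots,g_{2n-1}$, where
\[
\sum_{j\ge 0} g_j(x)z^j=\exp\big(xz-\tfrac43z^3\big).
\]
On the basis of computer calculations, Kametaka \cite{Ka} conjectured that $Q_n$ is irreducible over $\QQ$ once the possible factor $x$ is removed. It is known that the zeros of $Q_n$ are simple \cite{FOU} and that the nonzero ones are irrational \cite{Ro}. Congruences modulo primes were found in \cite{KO}, and discriminants in \cite{Rob}. To our knowledge, irreducibility was not known for any infinite set of values of $n$.

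\begin{theorem}\label{tyv}
For all positive integers $n\le X$, with at most $O\big(X/(\log X)^{1/50}\big)$ exceptions, the polynomial $Q_n$ (or $Q_n/x$, if $n\equiv 1\pmod 3$) is irreducible over $\QQ$.
\end{theorem}

Theorem \ref{tyv} is proved in Section \ref{syv}. We do not prove the conjecture for every $n$. The proof applies to each $n$ that satisfies an explicit condition on the prime factors of the integers near $n$, and that condition holds on a set of density one.

For Hermite entries we have the following result, proved in Section \ref{she}.

\begin{theorem}\label{the}
Let $F_n=\{n,n+1,\dots,2n-1\}$. For all positive integers $n\le X$, with at most $O\big(X/(\log X)^{1/50}\big)$ exceptions, the polynomial $\Hh_{F_n,x}$ (or $\Hh_{F_n,x}/x$, if $n$ is odd) is irreducible over $\QQ$.
\end{theorem}

Both theorems come from a local statement. In Section \ref{snp} we show that the $p$-adic Newton polygon of such a Wronskian is assembled from those of $p$ smaller Wronskians of the same kind, together with at most three further sides of negative slope and a horizontal one. In Section \ref{sdf} we deduce that, for suitable primes $p$ dividing $n-r$, the degree $d$ of any factor is congruent modulo $p$ to an integer of size at most $r^2+1$. Three large primes of this kind force $d$ to be the value at $n$ of a quadratic polynomial with small coefficients. Five more primes rule out every such polynomial. In the Hermite case the identity (\ref{inv}) is what guarantees that suitable primes exist.

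The use of Newton polygons at the primes dividing the degree follows Coleman \cite{Co}, and the splitting of the exponential series is the one familiar from Dwork's work. The congruence (\ref{modp}) below is known \cite{KO,GG}. Cores and quotients were applied to the coefficients of Hermite Wronskians in \cite{BDS}. The large primes are supplied by a theorem of Matom\"aki and Radziwi{\l}{\l} \cite{MR}.

\section{Preliminaries}
Throughout the paper $m\in\{2,3\}$, and $p\ge7$ is a prime.

\subsection{Schur functions}
For a power series $U=\sum_j U_jz^j$ with $U_0=1$ and partitions $\nu\subset\lambda$, write $s_{\lambda/\nu}(U)=\det(U_{\lambda_i-\nu_j-i+j})$. We use the following standard facts about Schur functions, $q$-cores and $q$-quotients $(\lambda^{(0)},\dots,\lambda^{(q-1)})$; see \cite[Chapter I, \S\S1, 3, 5]{Ma}.

The hook lengths of $\lambda$ that are divisible by $q$ are $q$ times the hook lengths of the partitions $\lambda^{(i)}$. The size $|\lambda|$ is the size of the $q$-core plus $q\sum_i|\lambda^{(i)}|$. We have $s_\lambda(e^z)=1/\prod h$, where $h$ runs over the hook lengths of $\lambda$. Moreover
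\begin{align}
s_{\lambda/\nu}(UV)&=\sum_{\nu\subset\mu\subset\lambda}s_{\mu/\nu}(U)\,s_{\lambda/\mu}(V),\label{prod}\\
s_{\lambda/\mu}\big(U(z^q)\big)&=\pm\prod_{i=0}^{q-1}s_{\lambda^{(i)}/\mu^{(i)}}(U).\label{lit}
\end{align}
Formula (\ref{lit}) holds when $\lambda$ and $\mu$ have the same $q$-core and $\mu^{(i)}\subset\lambda^{(i)}$ for all $i$. In all other cases its left hand side is $0$.

We set
\[
S_{\lambda/\nu}(x,c)=s_{\lambda/\nu}\big(\exp(xz+cz^m)\big),\qquad S_\lambda=S_{\lambda/\emptyset}.
\]
This polynomial is homogeneous of weight $|\lambda|-|\nu|$ when $x$ has weight $1$ and $c$ has weight $m$.

\subsection{Finite sets of positive integers and partitions}
To $F=\{f_1<\dots<f_k\}$ corresponds the partition with parts $\lambda_i=f_{k+1-i}-(k-i)$. Its size is $w_F$, and $I$ corresponds to conjugation of partitions. The coefficients of $\exp(xz+cz^m)$ in $z$ are the Gould--Hopper polynomials. The derivative of each is the previous one, so the Wronskian of those with degrees in $F$ equals $S_\lambda$.

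We treat two cases together.
\begin{itemize}
\item If $m=3$, let $\Lambda_n=\Lambda_{-1-n}$ be the staircase $(n,n-1,\dots,1)$, and let $\C$ be the set of all staircases. Put $D(n)=n(n+1)/2$ and $c_m=-4/3$. Then $Q_n$ is a constant multiple of $S_{\Lambda_n}(x,c_m)$.
\item If $m=2$, let $\Lambda_n=\Lambda_{-n}$ be the $n\times n$ square, and let $\C$ be the set of rectangles whose sides differ by at most one. Put $D(n)=n^2$ and $c_m=-1$. Then $\Hh_{F_n,x}=S_{\Lambda_n}(2x,c_m)$.
\end{itemize}
In both cases $\emptyset\in\C$ and $|\Lambda_n|=D(n)$ for all $n\in\ZZ$. For $n\ge1$ the largest hook length of $\Lambda_n$ is $2n-1$.

\begin{lemma}\label{core}
Let $\lambda\in\C$.
\begin{enumerate}
\item The $m$-core of $\lambda$ has size $\epsilon_\lambda\in\{0,1\}$.
\item The $p$-core of $\lambda$ and the components of its $p$-quotient belong to $\C$.
\item If $n\equiv r\pmod p$ and $p>2|r|+1$, the $p$-core of $\Lambda_n$ is $\Lambda_r$.
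\item If $m=2$ and $\lambda$ is not a square, then $\lambda$ and its $p$-core have even size.
\end{enumerate}
\end{lemma}

\begin{proof}
Encode $\lambda$ by the set $B=\{\lambda_i-i:i\ge1\}$. The $q$-quotient is encoded by the intersections of $B$ with the classes modulo $q$. The $q$-core is determined by the number of elements $\ge-M$ of $B$ in each class, for $M$ large.

For the staircase $\Lambda_n$, $n\in\ZZ$, we have $B=\{n-1-2j\}_{j\ge0}\cup\{-n-2-2j\}_{j\ge0}$. Let $q$ be odd. Replacing $n$ by $n+q$ moves these progressions by $q$ and $-q$. In each class the first gains an element $\ge -M$ exactly when the second loses one. So the $q$-core depends only on $n$ modulo $q$. Also $\Lambda_r$ is a $q$-core if $|2r+1|\le q$. Staircases are the partitions without even hook lengths, and this property passes to the $p$-quotient.

For the rectangle with $a$ rows and $b$ columns, the indicator function of $B$ is $1_{<-a}+1_{<b}-1_{<b-a}$. When $a,b\le0$, the same expression describes the rectangle with $|b|$ rows and $|a|$ columns. Adding a multiple of $q$ to $a$ or to $b$ does not change the counts, and the rectangle is a $q$-core if $|a|+|b|\le q$. Taking $q=2$ and $q=p$ gives the statements about cores. Finally, $B$ has $b$ consecutive gaps followed by $a$ consecutive elements. So each component of the $p$-quotient is a rectangle, and if $|a-b|\le1$ its sides lie in $\{t,t+1\}$, where $t=\lfloor\min(a,b)/p\rfloor$.
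\end{proof}

Apply (\ref{prod}) to $e^{xz}$ and $e^{cz^m}$, and then (\ref{lit}) with $q=m$. For $\lambda\in\C$ this gives the highest and lowest terms in $x$:
\begin{equation}\label{ext}
S_\lambda(x,c)=\frac{x^{|\lambda|}}{\prod h}+\dots\pm\frac{x^{\epsilon_\lambda}c^{(|\lambda|-\epsilon_\lambda)/m}}{\prod_{m\mid h}(h/m)} .
\end{equation}

\subsection{Newton polygons}
Let $v$ be the valuation on $\overline{\QQ}_p$ with $v(p)=1$. A descending side of length $l$ and height $k$ in the Newton polygon of $P\in\QQ_p[x]$ accounts for $l$ zeros of valuation $k/l$. If $\gcd(k,l)=1$, these are the zeros of a single irreducible factor over $\QQ_p$. If a zero has valuation $\sigma\in\QQ$ with $v(\sigma)<0$, then its degree over $\QQ_p$ is divisible by $p$.

For real $\rho$ define the valuation
\[
v_\rho\Big(\sum a_{jl}x^jc^l\Big)=\min_{j,l}\big(v(a_{jl})+j\rho\big)
\]
on $\QQ_p[x,c]$. We write $P\sim_\rho P'$ if $v_\rho(P-P')>v_\rho(P)$. Let $P$ be homogeneous. Its Newton polygon in $x$ is the same for all $c\in\ZZ_p^\times$, and the valuations of its nonzero zeros are the corners of the piecewise linear function $\rho\mapsto v_\rho(P)$.

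Put
\[
x_1=-\frac{x^p}p,\qquad c_1=-\frac{c^p}p,\qquad \rho'=p\rho-1+\frac1m .
\]
If $P$ is homogeneous of weight $N$, inspection of its monomials shows that
\begin{equation}\label{scale}
v_\rho\big(P(x_1,c_1)\big)=v_{\rho'}(P)-\frac Nm .
\end{equation}

\section{Newton polygons for Wronskians whose entries are Gould--Hopper polynomials}\label{snp}
For $\lambda\in\C$ we denote by $\kappa$ its $p$-core and by $\lambda^{(i)}$ the components of its $p$-quotient. We put
\[
b_\lambda=-\sum_{m\mid h}v(h),\qquad L=\sum_i\epsilon_{\lambda^{(i)}}\le p .
\]
By (\ref{ext}), $b_\lambda$ is the valuation of the lowest coefficient of $S_\lambda$. A partition $\mu\in\C$ has $(|\mu|-\epsilon_\mu)/m$ hook lengths divisible by $m$. Hence
\begin{equation}\label{brec}
b_\lambda=\frac Lm+\sum_i\Big(b_{\lambda^{(i)}}-\frac{|\lambda^{(i)}|}m\Big).
\end{equation}

The Artin--Hasse series $\AH(t)=\exp(\sum_{j\ge0}t^{p^j}/p^j)$ belongs to $\ZZ_p[[t]]$. With $y=-t^p/p$ we have
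\[
e^t=\AH(t)\,e^y\,\eta(y),\qquad
\eta(y)=\exp\Big(\sum_{j\ge2}p^{p^{j-1}-j}y^{p^{j-1}}\Big)\in1+py\ZZ_p[[y]].
\]
Define
\[
A=\AH(xz)\AH(cz^m),\qquad
\tilde S_{\lambda/\nu}(x,c)=s_{\lambda/\nu}\big(\eta(xz)\eta(cz^m)\exp(xz+cz^m)\big).
\]
Then (\ref{prod}) and (\ref{lit}) give
\begin{equation}\label{main}
S_{\lambda/\nu}=\sum_\mu\pm\, s_{\mu/\nu}(A)\prod_i\tilde S_{\lambda^{(i)}/\mu^{(i)}}(x_1,c_1).
\end{equation}
The sum is over the partitions $\mu\supset\nu$ with $p$-core $\kappa$ such that $\mu^{(i)}\subset\lambda^{(i)}$ for all $i$. Since $s_{\mu/\nu}(A)\in\ZZ_p[x,c]$,
\begin{equation}\label{vA}
v_\rho\big(s_{\mu/\nu}(A)\big)\ge(|\mu|-|\nu|)\min(\rho,0).
\end{equation}

For $\lambda=\kappa$, formula (\ref{main}) reduces to $S_\kappa=s_\kappa(A)\in\ZZ_p[x,c]$. The extreme coefficients (\ref{ext}) of $S_\kappa$ are units. So its nonzero zeros are units, and
\begin{equation}\label{vcore}
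v_\rho(S_\kappa)=|\kappa|\rho\quad(\rho\le0),\qquad v_\rho(S_\kappa)=\epsilon_\kappa\rho\quad(\rho\ge0).
\end{equation}

The first two parts of the next proposition describe the whole Newton polygon recursively. The last two are needed to carry the induction.

\begin{proposition}\label{poly}
Let $\lambda\in\C$.
\begin{enumerate}
\item If $\rho<1/(p+1)$, then $S_\lambda\sim_\rho\pm S_\kappa\prod_iS_{\lambda^{(i)}}(x_1,c_1)$.
\item Each side of the Newton polygon of $S_\lambda$ whose zeros have valuation at least $1/(p+1)$ has height $k$, with $1\le k\le L$, and length $kp-1$, $kp$ or $kp+1$. There are at most $\epsilon_\lambda$ sides of the first kind, and at most $\epsilon_\kappa$ of the third kind.
\item For every $\nu\subset\lambda$ we have $v_\rho(S_{\lambda/\nu})\ge v_\rho(S_\lambda)-|\nu|\rho$ if $\rho\le0$, and $v_\rho(S_{\lambda/\nu})\ge v_\rho(S_\lambda)-\rho$ if $\rho\ge0$.
\item If $\rho\ge1/(p-1)$, then $v_\rho(S_\lambda)=b_\lambda+\epsilon_\lambda\rho$, and $v_\rho(S_{\lambda/\nu})\ge b_\lambda$ for every $\nu\subset\lambda$.
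\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $|\lambda|$. The case $\lambda=\emptyset$ is trivial. Otherwise the proposition holds for every component $\theta=\lambda^{(i)}$, by Lemma \ref{core}.

We first transfer the induction hypothesis from $S$ to $\tilde S$. By (\ref{prod}),
\[
\tilde S_{\theta/\nu}=S_{\theta/\nu}+\sum_{\nu\subsetneq\nu'\subset\theta}a_{\nu'\nu}S_{\theta/\nu'},
\]
where $a_{\nu'\nu}\in p\ZZ_p[x,c]$ is homogeneous of weight $|\nu'|-|\nu|$. By part 3, each term of the sum has valuation $v_{\rho'}$ at least $1+v_{\rho'}(S_\theta)-|\nu|\rho'$ if $\rho'\le0$, and at least $1+v_{\rho'}(S_\theta)-\rho'$ if $\rho'\ge0$. Therefore
\begin{equation}\label{t1}
\tilde S_\theta\sim_{\rho'}S_\theta,\qquad
v_{\rho'}(\tilde S_{\theta/\nu})\ge v_{\rho'}(S_\theta)-|\nu|\rho'\qquad(\rho'<1).
\end{equation}
By part 4, when $\rho'\ge1/(p-1)$ each term of the sum has valuation at least $1+b_\theta$. Considering $\nu=\emptyset$ and $\nu\ne\emptyset$ separately, we get
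\begin{equation}\label{t2}
v_{\rho'}(\tilde S_{\theta/\nu})+\frac{|\nu|}m\ge b_\theta+\epsilon_\theta\min\Big(\rho',\frac1m\Big)\qquad\Big(\rho'\ge\frac1{p-1}\Big).
\end{equation}

\emph{The range $\rho<1/(p+1)$.} Here $\rho'<1$. Put
\[
M=\sum_i\Big(v_{\rho'}(S_{\lambda^{(i)}})-\frac{|\lambda^{(i)}|}m\Big).
\]
Consider the term of (\ref{main}) indexed by $\mu$, and let $t=\sum_i|\mu^{(i)}|$, so that $|\mu|=|\kappa|+pt$. We use (\ref{scale}), (\ref{vA}), (\ref{t1}) and the identity $1/m-\rho'=1-p\rho$. They show that this term has valuation at least
\begin{equation}\label{term}
M+t(1-p\rho)+(|\kappa|+pt-|\nu|)\min(\rho,0).
\end{equation}
When $\nu=\emptyset$, the term with $t=0$ is $\sim_\rho\pm S_\kappa\prod_iS_{\lambda^{(i)}}(x_1,c_1)$, and its valuation is $M+v_\rho(S_\kappa)$.

If $\rho\le0$, then (\ref{term}) equals $M+|\kappa|\rho-|\nu|\rho+t$. If $0\le\rho<1/(p+1)$, then (\ref{term}) is at least $M$, and it is larger than $M+\rho$ when $t\ge1$. In view of (\ref{vcore}), this proves part 1, and part 3 in this range.

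\emph{The range $\rho\ge1/(p+1)$.} Since $p\ge7$ and $m\le 3$,
\begin{equation}\label{seven}
\rho'\ge\frac1m-\frac1{p+1}>\frac1{p-1}.
\end{equation}
We estimate each term of (\ref{main}) by (\ref{scale}), (\ref{vA}) and (\ref{t2}), and then use (\ref{brec}). The result is
\begin{equation}\label{low}
v_\rho(S_{\lambda/\nu})\ge b_\lambda+L\min(p\rho-1,0).
\end{equation}

We next locate two vertices of the Newton polygon of $S_\lambda$. The leftmost one is
\[
V_0=(\epsilon_\lambda,\,b_\lambda).
\]
For $\rho$ slightly smaller than $1/(p+1)$ we still have $\rho'>1/(p-1)$, by (\ref{seven}). Part 1 for $\lambda$, part 4 for the $\lambda^{(i)}$, and (\ref{brec}) then give
\[
v_\rho(S_\lambda)=b_\lambda+L(p\rho-1)+\epsilon_\kappa\rho.
\]
So
\[
V_1=(pL+\epsilon_\kappa,\,b_\lambda-L)
\]
is a vertex, and the sides considered in part 2 are those between $V_0$ and $V_1$. These two vertices show that
\[
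v_\rho(S_\lambda)\le b_\lambda+L\min(p\rho-1,0)+\rho
\]
for all $\rho\ge0$. Together with (\ref{low}), this completes part 3.

Consider the affine function $\omega(j,y)=j+p(y-b_\lambda)$. It takes integer values at the vertices of the polygon. These values are nonnegative, by (\ref{low}) with $\rho=1/p$ and $\nu=\emptyset$. Along the polygon $\omega$ is a convex function of $j$, with $\omega(V_0)=\epsilon_\lambda$ and $\omega(V_1)=\epsilon_\kappa$. So $\omega\in\{0,1\}$ at each vertex between $V_0$ and $V_1$.

A side of height $k$ along which $\omega$ increases by $\delta\in\{-1,0,1\}$ has length $kp+\delta$. By convexity, a side with $\delta=-1$ must be the first one, and then $\epsilon_\lambda=1$. Likewise a side with $\delta=1$ must be the last one, and then $\epsilon_\kappa=1$. The heights are positive and add up to $L$. This proves part 2.

In particular every nonzero zero has valuation at most $1/(p-1)$. This gives the first statement of part 4. The second follows from (\ref{low}).
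\end{proof}

We call the sides of length $kp\pm1$ in part 2, and their zeros, \emph{exceptional}. The length and height of an exceptional side are coprime, so such a side corresponds to one irreducible factor over $\QQ_p$.

For example, take $p=7$ and $Q_4=x(x^9+60x^6+11200)$. There is one exceptional side, of length $6$ and height $1$. The other three nonzero zeros are units, and they reduce to the zeros of $Q_2=x^3+4$.

\section{Degrees of the factors}\label{sdf}
We say that the prime $p\ge 7$ is \emph{admissible} for $\lambda\in\C$ if at least one of the following conditions holds:
\begin{itemize}
\item $p^2$ is larger than every hook length of $\lambda$;
\item $m=3$ and $p\equiv7\pmod 9$;
\item $m=2$ and $p\equiv5\pmod 8$.
\end{itemize}
Such a prime is also admissible for each $\lambda^{(i)}$.

\begin{theorem}\label{cong}
Let $p$ be admissible for $\lambda\in\C$, let $\kappa$ be the $p$-core of $\lambda$, and let $c\in\ZZ_p^\times$. If $P\in\QQ_p[x]$ divides $S_\lambda(x,c)/x^{\epsilon_\lambda}$, then
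\[
\deg P\equiv u-e+e'\pmod p,
\]
where $0\le e\le\epsilon_\lambda$, $0\le e'\le\epsilon_\kappa$, and $u$ is the degree of a divisor of $S_\kappa(x,c)/x^{\epsilon_\kappa}$ in $\FF_p[x]$. In particular $-1\le u-e+e'\le|\kappa|$.
\end{theorem}

\begin{proof}
We claim that the valuation $\sigma$ of a nonzero zero of $S_\lambda$ is nonnegative, and that one of the following holds: $\sigma=0$, or the zero is exceptional, or $v(\sigma)<0$.

Assume the claim for the moment. At $\rho=0$ we have $\rho'<0$. So, by the claim for $\lambda^{(i)}$, each $S_{\lambda^{(i)}}(x_1,c_1)$ is $\sim_0$ to its highest term in $x$. Writing $S^*$ for the monic multiple of $S$, part 1 of Proposition \ref{poly} gives
\begin{equation}\label{modp}
S^*_\lambda(x,c)\equiv x^{|\lambda|-|\kappa|}S^*_\kappa(x,c)\pmod p .
\end{equation}
Hence the number $u$ of unit zeros of $P$ is as stated. The zeros with $v(\sigma)<0$ belong to irreducible factors whose degrees are divisible by $p$. An exceptional side contributes to $\deg P$ either nothing or its full length, which is $\mp1$ modulo $p$. The theorem now follows from part 2 of Proposition \ref{poly}.

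We finally prove the claim, by induction on $|\lambda|$. If $\sigma\ge1/(p+1)$, then by part 2 of Proposition \ref{poly} the zero is exceptional or $\sigma=1/p$. If $\sigma<1/(p+1)$, then $\sigma$ is a corner of $v_\rho(S_\lambda)$, and part 1 and (\ref{scale}) apply. Either $\sigma=0$, or
\[
\sigma=\frac1p\Big(\sigma'+\frac{m-1}m\Big),
\]
where $\sigma'\ge0$ is the valuation of a nonzero zero of $S_\theta$ for some $\theta=\lambda^{(i)}$. In the latter case we must show that $\sigma'+(m-1)/m\notin p\ZZ_p$. This is clear if $\sigma'=0$ or $v(\sigma')<0$.

It remains to consider an exceptional side of $S_\theta$. Then $\sigma'=k/(kp\pm1)$ with $1\le k\le p$, and we must exclude
\begin{equation}\label{bad}
p\mid mk\pm(m-1),
\end{equation}
with the same sign as in the length $kp\pm1$.

If $p^2$ exceeds the hook lengths of $\lambda$, then $\theta$ is a $p$-core, and $S_\theta$ has no exceptional side.

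Let $m=3$ and $p\equiv7\pmod9$. By homogeneity, the length $kp\pm1$ is divisible by $3$. With the upper sign, (\ref{bad}) forces $3k+2=2p$. Then $k\equiv1$ and $kp+1\equiv2\pmod3$. With the lower sign, it forces $3k-2=p$. Then $k\equiv0$ and $kp-1\equiv2\pmod 3$. Both cases are impossible.

Let $m=2$ and $p\equiv5\pmod 8$. An exceptional side requires $\theta$ or its $p$-core to have odd size. So $\theta$ is a square, by Lemma \ref{core}. The corresponding set is fixed by $I$, and (\ref{inv}) shows that all exponents of $x$ in $S_\theta$ are congruent modulo $4$. So $kp\pm1$ is divisible by $4$. With the upper sign, (\ref{bad}) forces $k=(p-1)/2$, and then $kp+1$ is odd. With the lower sign, it forces $k=(p+1)/2\equiv3\pmod4$, and then $kp-1\equiv2\pmod 4$. Both cases are again impossible.
\end{proof}

\section{Irreducibility for the Yablonskii--Vorob'ev polynomials}\label{syv}
The two lemmas of this section hold for both values of $m$. Write
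\[
R_n(x)=S_{\Lambda_n}(x,c_m)/x^{\epsilon_{\Lambda_n}}\in\QQ[x].
\]
Let $\mathcal P$ be the set of primes $p\equiv7\pmod9$ if $m=3$, and the set of primes $p\equiv5\pmod{24}$ if $m=2$.

We call $n$ \emph{regular} if there is an integer $T\ge2$, with $n>(13T^3)^4$, for which the following two conditions hold.
\begin{enumerate}
\item[(a)] There are distinct integers $r_1,r_2,r_3\in[-T,0]$ such that $n-r_i$ has a prime factor $q_i>n^{3/4}$.
\item[(b)] For each integer $r$ with $|r|\le2$, the number $n-r$ has a prime factor $p_r\in\mathcal P$ with $p_r>13T^5$.
\end{enumerate}

\begin{lemma}\label{dens}
The number of positive integers $n\le X$ that are not regular is $O\big(X/(\log X)^{1/50}\big)$.
\end{lemma}

\begin{proof}
It is enough to prove the bound for $n\in[X,2X]$, with $X$ large, and then sum over dyadic intervals. Take $T=\lfloor(\log X)^{10}\rfloor$.

We use \cite[Theorem 1]{MR}, which states the following. There are absolute constants $C,C'$ such that, for every multiplicative function $f$ with values in $[-1,1]$, every $\delta>0$ and $2\le T\le X$, the inequality
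\[
\Big|\frac1T\sum_{n\le j\le n+T}f(j)-\frac1X\sum_{X\le j\le2X}f(j)\Big|\le\delta+C'\frac{\log\log T}{\log T}
\]
holds for all integers $n\in[X,2X]$ with at most
\[
CX\Big(\frac{(\log T)^{1/3}}{\delta^2T^{\delta/25}}+\frac1{\delta^2(\log X)^{1/50}}\Big)
\]
exceptions.

Take $\delta=1/10$, and let $f$ be the indicator function of the integers with no prime factor larger than $(2X)^{3/4}$. The mean of $f$ on $[X,2X]$ tends to $1-\log(4/3)<0.72$. So, apart from $O(X/(\log X)^{1/50})$ values of $n$, at least $T/10$ integers in $[n,n+T]$ have a prime factor larger than $n^{3/4}$. This gives (a).

The upper bound sieve \cite[Theorem 2.2]{HR} shows that the number of $n\in[X,2X]$ for which (b) fails is at most a constant times
\[
X\prod_{p\in\mathcal P,\ 13T^5<p\le X}\Big(1-\frac1p\Big)=O\Big(X\Big(\frac{\log\log X}{\log X}\Big)^{1/8}\Big).
\]
The last estimate is Mertens' theorem for arithmetic progressions, since $\mathcal P$ has density $1/6$ or $1/8$ among the primes.
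\end{proof}

\begin{lemma}\label{interp}
Let $n$ be regular, and suppose that $R_n$ is reducible over $\QQ$. Then there is a polynomial $\phi\in\QQ[t]$ of degree at most $2$ with
\[
\phi(0)=0,\qquad 0<\phi(n)<D(n),
\]
which has the following property. For each integer $r$ with $|r|\le2$, the value $\phi(r)$ is one of the integers $u-e+e'$ of Theorem \ref{cong} for $\lambda=\Lambda_n$, $\kappa=\Lambda_r$ and $p=p_r$.
\end{lemma}

\begin{proof}
The primes $q_i$ and $p_r$ are admissible for $\Lambda_n$, and $c_m$ is a unit at each of them. By Lemma \ref{core}, the corresponding cores of $\Lambda_n$ are $\Lambda_{r_i}$ and $\Lambda_r$.

Write $R_n$ as a product of two nonconstant factors. By Theorem \ref{cong}, each of the two degrees is $0$ or $-\epsilon_{\Lambda_n}$ modulo $p_0$. Their sum is $D(n)-\epsilon_{\Lambda_n}\equiv-\epsilon_{\Lambda_n}$. So one of them, say $d$, is divisible by $p_0$. Clearly $0<d<D(n)$.

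By Theorem \ref{cong} again, $d\equiv d_i\pmod{q_i}$ for certain integers $d_i$ with $|d_i|\le T^2$. Let $\phi$ be the polynomial of degree at most $2$ with $\phi(r_i)=d_i$, and put
\[
\Delta=|(r_1-r_2)(r_1-r_3)(r_2-r_3)|\le T^3 .
\]
Lagrange's formula gives $\Delta\phi\in\ZZ[t]$ and
\[
|\Delta\phi(t)|\le3T^3(|t|+T)^2 .
\]
Since $n\equiv r_i\pmod{q_i}$, the integer $\Delta(d-\phi(n))$ is divisible by each $q_i$. These primes exceed $T$, so they are distinct. But
\[
|\Delta(d-\phi(n))|\le13T^3n^2<n^{9/4}<q_1q_2q_3 .
\]
Hence $d=\phi(n)$.

Now let $|r|\le2$. Theorem \ref{cong} gives $d\equiv d'\pmod{p_r}$, where $d'=u-e+e'$ and $|d'|\le4$. Then $p_r$ divides the integer $\Delta(\phi(r)-d')$, whose absolute value is at most $13T^5<p_r$. So $\phi(r)=d'$. For $r=0$ we have $d'=0$, by the choice of $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tyv}]
Let $m=3$. By Lemma \ref{dens}, it suffices to show that $R_n$ is irreducible for every regular $n$. Suppose it is not, and take $\phi$ from Lemma \ref{interp}. Since $\phi(0)=0$, we can write
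\[
\phi(t)=\alpha\,\frac{t(t+1)}2+\beta t .
\]
The number $\beta=-\phi(-1)$ is an integer. The partitions $\Lambda_1$ and $\Lambda_{-2}$ have size $1$, so $\phi(1)$ and $\phi(-2)$ belong to $\{-1,0,1\}$. Therefore $3\beta=\phi(1)-\phi(-2)$ has absolute value at most $2$, and $\beta=0$.

Thus $\alpha=\phi(1)$ is an integer, and $\phi(n)=\alpha D(n)$. This contradicts $0<\phi(n)<D(n)$.
\end{proof}

\section{Irreducibility for Wronskians whose entries are Hermite polynomials}\label{she}
For $m=2$ the size of the cores is not enough to reach a contradiction, and we also use the factorization of one of them. We have
\[
S_{\Lambda_2}(x,c)=\Big(\frac{x^2}2+c\Big)^2-x\Big(\frac{x^3}6+cx\Big)=\frac{x^4+12c^2}{12}.
\]
If $p\equiv5\pmod{24}$, then $p\equiv1\pmod4$ and $-3$ is not a square modulo $p$. So $x^4+12c^2$ is irreducible in $\FF_p[x]$ for every unit $c$.

\begin{proof}[Proof of Theorem \ref{the}]
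As before, suppose that $n$ is regular and that $R_n$ is reducible, and take $\phi$ from Lemma \ref{interp}. The numbers $a=\phi(1)$ and $b=\phi(-1)$ belong to $\{-1,0,1\}$. For $r=\pm2$ we have $u\in\{0,4\}$, $e\in\{0,1\}$ and $e'=0$. Since $\phi(0)=0$ and $\deg\phi\le2$, this means that
\[
\phi(2)=3a+b\quad\text{and}\quad\phi(-2)=a+3b
\]
both belong to $\{-1,0,3,4\}$.

If $a\ne b$, then $\{a,b\}$ is $\{1,0\}$, $\{1,-1\}$ or $\{0,-1\}$. One of the two values $\phi(\pm2)$ is then $1$, $2$ or $-3$, respectively, which is impossible. So $a=b$ and $\phi(t)=at^2$, which contradicts $0<\phi(n)<n^2$.

Hence $R_n$ is irreducible for every regular $n$, and Lemma \ref{dens} completes the proof.
\end{proof}

\noindent
\textit{Mathematics Subject Classification}: 11R09, 33E17, 33C45, 05E05.

\noindent
\textit{Key words and phrases}: Yablonskii--Vorob'ev polynomials. Hermite polynomials. Wronskians. Painlev\'e equations. Irreducibility. Newton polygons.

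\end{document}
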